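\documentclass[aps,prd,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{{\cal L}}
\newcommand{\bk}{{\bf k}}
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\agm}{{\rm AGM}}

\begin{document}

\title{Radiative effects in exclusive photon electroproduction from polarized protons: next-to-leading logarithms to all orders and the double-collinear peak}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Photonic corrections to the Bethe-Heitler cross section in polarized $ep$-scattering are summed to all orders with next-to-leading logarithmic accuracy, for any cut on the missing mass. For a tight cut the second order correction is obtained in full, including its nonlogarithmic term. The peak at $\phi=\pi$, produced by radiation along both electrons, is calculated with its dependence on the electron mass and resummed. Its lowest order height is a power of $Q/m$, and its integral is counted twice in the usual leading log formula.
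\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Measurements of deeply virtual Compton scattering (DVCS) rest on an accurate description of the Bethe-Heitler (BH) process, which has the same final state and often dominates the rate. Its radiative corrections (RC) are enhanced by $L=\ln(Q^2/m^2)\approx15$, where $m$ is the electron mass. Akushevich and Ilyichev \cite{AI12} calculated the terms $(\alpha L)^n$ for polarized protons. The lowest order correction was later completed by its nonlogarithmic part \cite{AIS14}, and the leading logarithms were extended to the interference with DVCS \cite{AI18}. To our knowledge, only leading logarithms and exponentiated soft factors have been given for this observable beyond the lowest order. In addition, the small-mass expansion behind these results fails at $\phi=\pi$, where the correction is largest.

We consider the observable of Ref.~\cite{AI12} and obtain three results. Orders in $\alpha$ are counted here relative to the BH cross section.

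(i) Equation (\ref{master}) gives all terms $\alpha^nL^n$ and $\alpha^nL^{n-1}$, with hard emission included, away from one singular point at $\phi=\pi$.

(ii) In a bin containing that point the series starts one logarithm higher. Equation (\ref{bin}) gives all terms $\alpha^nL^{n+1}$ and $\alpha^nL^n$ there, and the complete lowest order correction. The coefficient of $\alpha L^2$ is half of the one implied by Ref.~\cite{AI12}. The shape of the peak is given by Eq.~(\ref{peak1}) at the lowest order and by Eq.~(\ref{peakall}) after resummation.

(iii) For a tight missing mass cut, Eq.~(\ref{tight}) gives the complete second order correction in terms of known massless amplitudes.

The standard factorization theorems and several published ingredients are used as input. Each is stated where it enters.

Section \ref{Born} defines the cross section and locates the singular point. Section \ref{RC} contains the calculation. We first treat the matrix elements and the phase space, then the lowest order, then the higher orders, and last the tight cut. Section \ref{Num} evaluates the peak at a Jefferson Lab kinematical point and describes its effect on the Fourier coefficients. Section \ref{Disc} compares the results with other calculations and lists what is left out.

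\section{The BH cross section}\label{Born}

The process
\begin{equation}
e(k_1)+p(p)\longrightarrow e'(k_2)+p'(p')+\mbox{photons}\,(\kappa)
\end{equation}
is reconstructed from the electron and the proton. We write $q=k_1-k_2$, $\Delta=p'-p$, $\kappa=q-\Delta$, and
\begin{gather}
Q^2=-q^2,\quad S=2pk_1,\quad X=2pk_2,\quad S-X=Q^2/x,\quad \tau=-t=-\Delta^2,\nonumber\\
V^2=\kappa^2,\quad w=2k_1\kappa,\quad u=2k_2\kappa,\quad \lambda_Y=(S-X)^2+4M^2Q^2 .
\end{gather}
Here $M$ is the proton mass. The angle $\phi$ is the azimuth of ${\bf p}'$ around ${\bf q}$ in the target frame, counted from the half-plane containing the electrons. Events are accepted for $V^2<V_c^2$, where $V_c^2$ is a cut or the kinematical limit. We take $x<1$ and $t$ strictly inside its kinematical range. The values of $u,w$ at $V^2=0$ are $u_0,w_0$, and $a=\alpha/2\pi$.

We keep one-photon exchange with the proton and all real and virtual photons on the electron line. Lepton pairs and closed loops are not included. Vacuum polarization of the exchanged photon multiplies all results by $[1-\Pi(t)]^{-2}$.

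The phase space elements are $d^3k_2/2E_2=\pi Q^2dQ^2dx/(2Sx^2)$ and $d^3p'/2p_0'=dt\,d\phi\,dV^2/(4\sqrt{\lambda_Y})$. They give
\begin{equation}\label{obs}
\sigma_{obs}\equiv\frac{d\sigma}{dQ^2dx\,dt\,d\phi}
=N\int_0^{V_c^2}dV^2\;W^{\mu\nu}\cL_{\mu\nu}(k_1,k_2,\Delta),\qquad
N=\frac{\pi\alpha^2Q^2}{4S^2x^2t^2\sqrt{\lambda_Y}} .
\end{equation}
The tensor $W^{\mu\nu}$ is the square of the elastic proton current. It carries the form factors and the target polarization, which may have any direction. For a transverse target the cross section is also differential in the electron azimuth divided by $2\pi$. The tensor $\cL_{\mu\nu}$ is the square of the electron current, summed over photon states of total momentum $p_\gamma$ with the weight $\delta^4(\kappa-p_\gamma)$. The beam has longitudinal polarization $\lambda$. We treat the spin-averaged and double-spin parts of the cross section.

Expand $\cL=\cL_0+a\cL_1+a^2\cL_2+\dots$. The first term is elastic scattering, $\cL_0=\delta^4(\kappa)B^{el}$. For $\kappa\ne0$ the second is the BH process, $\cL_1=\delta(V^2)B^{BH}/\pi$. For $m\to0$ one has \cite{AIS14}
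\begin{align}
B^{el}_{\mu\nu}={}&-\tau\tilde g_{\mu\nu}+\tilde k_{+\mu}\tilde k_{+\nu}-i\lambda\,\varepsilon_{\mu\nu k_+\Delta},\\
B^{BH}_{\mu\nu}={}&\frac{2}{uw}\Big\{-(2\tau Q^2+u^2+w^2)\tilde g_{\mu\nu}
+2\tau(\tilde\kappa_\mu\tilde\kappa_\nu+\tilde k_{+\mu}\tilde k_{+\nu})\nonumber\\
&\qquad-i\lambda\big[(u+w)\varepsilon_{\mu\nu\kappa\Delta}+(\tau+Q^2)\varepsilon_{\mu\nu k_+\Delta}\big]\Big\},\label{BBH}
\end{align}
where $k_+=k_1+k_2$ and a tilde denotes projection orthogonal to $\Delta$. Thus $\sigma_{BH}=(a/\pi)N\,W\!\cdot\!B^{BH}$.

\subsection{The double-collinear point}

Decompose the missing momentum as
\begin{equation}\label{sud}
\kappa=(1-z_1)k_1+(z_2^{-1}-1)k_2+\kappa_\perp ,
\end{equation}
with $\kappa_\perp$ orthogonal to $k_1$ and $k_2$. We represent $\kappa_\perp$ by a two-vector $\bk=(k_x,k_y)$ of length $k_\perp$. The $x$ axis is along the transverse part of $p$, whose length is $p_\perp=(SX/Q^2-M^2)^{1/2}$. The $y$ axis is then normal to the scattering plane. With the electron mass neglected in the kinematics, $k_\perp^2=uw/Q^2-V^2$. The conditions $\Delta^2=-\tau$ and $p'^2=M^2$ become
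\begin{equation}\label{constr}
\frac{z_1}{z_2}Q^2+k_\perp^2=\tau,\qquad z_1S-\frac{X}{z_2}+2p_\perp k_x=\tau .
\end{equation}
For $\bk=0$ the only solution with positive $z_i$ is
\begin{equation}\label{zstar}
z_1=\frac{R+\tau}{2S},\qquad z_2=\frac{2X}{R-\tau},\qquad R=\sqrt{\tau^2+4SX\tau/Q^2}.
\end{equation}
The other solution has $w<0$ and is unphysical. Both $R+\tau$ and $R-\tau$ increase with $\tau$. Hence (\ref{zstar}) has $z_{1,2}<1$ and passes the cut if and only if
\begin{equation}\label{window}
\frac{Q^2X}{S-Q^2}<\tau<\frac{Q^2S}{X+Q^2},\qquad
V_*^2\equiv Q^2(1-z_1)(z_2^{-1}-1)<V_c^2 .
\end{equation}
The interval of $\tau$ lies between the $s$- and $p$-peaks of the BH cross section. It is the region of large RC identified in Refs.~\cite{AI12,AIS14}. We exclude the boundary cases in which one of these inequalities becomes an equality.

We call (\ref{zstar}) the double-collinear point. Both electrons have momentum $Q^2p_\perp/\sqrt{\lambda_Y}$ transverse to ${\bf q}$, and the proton balances the photons. The point therefore lies at $\phi=\pi$, and near it
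\begin{equation}\label{rho}
|k_y|=\rho\,|\phi-\pi|,\qquad \rho=(z_2^{-1}-z_1)\frac{Q^2p_\perp}{\sqrt{\lambda_Y}} .
\end{equation}
Everywhere else in the integration region $k_\perp>0$.

\section{RC cross section}\label{RC}

\subsection{Matrix elements near the double-collinear point}

For $k_\perp,m\ll Q$ we write the leading power of the leptonic tensor as
\begin{equation}\label{Gdef}
\cL=\frac{2}{z_1Q^2}\,B^{el}(z_1k_1,k_2/z_2)\;G(z_1,z_2,\bk).
\end{equation}
The elastic term corresponds to $G=\delta(1-z_1)\delta(1-z_2)\delta^2(\bk)$. The spin-averaged and double-spin parts each have their own $G$.

The probability to emit a photon close to electron $i$, per $dz_i\,d^2\bk$, is given by the quasireal electron formula \cite{BFK}:
\begin{equation}\label{g}
g_i=\frac a\pi\left[\frac{P_i}{k_\perp^2+m_i^2}-\frac{h_im_i^2}{(k_\perp^2+m_i^2)^2}\right]
=\frac a\pi\,O_i\,\frac1{k_\perp^2+m_i^2},\qquad
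O_i=P_i+h_i\,m_i^2\frac{\partial}{\partial m_i^2}.
\end{equation}
Here $P_i=P(z_i)$, the derivative is taken at fixed $z_i$ and $m$, and
\begin{equation}
P(z)=\frac{1+z^2}{1-z},\quad h_i=P_i-\epsilon_i(1-z_i),\quad
m_1=(1-z_1)m,\quad m_2=(z_2^{-1}-1)m .
\end{equation}
The term with $\epsilon_i$ is the helicity-flip emission \cite{FS}. It changes sign when the beam helicity is weighted. Thus $\epsilon_1=+1$ in the spin-averaged part, $\epsilon_1=-1$ in the double-spin part, and $\epsilon_2=1$ in both.

Consider two photons with fixed $z_{1,2}<1$ and small total $\bk$. Their transverse momenta nearly cancel. If these momenta are large, no propagator is small and the contribution to $G$ is $O(1/Q^2)$. If they are small, Eq.~(\ref{sud}) requires one photon along each electron. The two assignments cancel the factor $1/2$ for identical photons. At leading power the order $a^2$ term of $G$ is therefore the transverse convolution of $g_1$ and $g_2$. With one Feynman parameter,
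\begin{equation}
\int\frac{d^2{\bf l}}{({\bf l}^2+m_1^2)((\bk-{\bf l})^2+m_2^2)}
=\int_0^1\frac{\pi\,dy}{y(1-y)k_\perp^2+ym_1^2+(1-y)m_2^2}
=\frac{\pi\chi}{m_1m_2\sinh\chi},
\end{equation}
so that
\begin{equation}\label{G2}
G^{(2)}=\frac{a^2}{\pi}\,O_1O_2\,\frac{\chi}{m_1m_2\sinh\chi},\qquad
\cosh\chi=\frac{k_\perp^2+m_1^2+m_2^2}{2m_1m_2}.
\end{equation}
For $k_\perp\gg m_i$ this becomes
\begin{equation}\label{tail}
G^{(2)}\to\frac{a^2}{\pi k_\perp^2}\left[2P_1P_2\ln\frac{Q^2k_\perp^2}{m^2V^2}-P_1h_2-h_1P_2\right].
\end{equation}
The same logarithm occurs in Eq.~(64) of Ref.~\cite{AIS14}. Expression (\ref{tail}) is not integrable at $\bk=0$. The limit $m\to0$ therefore cannot be taken before integrating over a bin that contains the double-collinear point.

\subsection{Phase space and shifted kinematics}

The proton phase space can also be written as $d^4\Delta\,\delta(2p\Delta+\Delta^2)$, with $d^4\Delta=\frac12Q^2dz_1\,d(z_2^{-1})\,d^2\bk$. The Jacobian of the constraints (\ref{constr}) with respect to $(z_1,z_2^{-1})$ is $Q^2(z_1S+X/z_2)$, which equals $Q^2R$ at $\bk=0$. Comparing the two forms near that point gives
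\begin{equation}
dV^2d\phi=\frac{2\sqrt{\lambda_Y}}{R}\,d^2\bk .
\end{equation}
Equations (\ref{obs}) and (\ref{Gdef}) then yield
\begin{equation}\label{Sigma}
\frac{d\sigma}{dQ^2dx\,dt}=\Sigma\,G\,d^2\bk,\qquad
\Sigma=\frac{z_1}{x^2R}\,\frac{d\sigma_{el}}{dt},\qquad
\frac{d\sigma_{el}}{dt}=\frac{\pi\alpha^2\,W\!\cdot\!B^{el}(z_1k_1,k_2/z_2)}{(z_1S)^2t^2}.
\end{equation}
The last quantity is the Born elastic cross section at the beam momentum $z_1k_1$.

Collinear radiation shifts the kinematics through the operation
\begin{equation}\label{shift}
(f_1,f_2)\circ\cL=\int_0^1\frac{d\xi_1}{\xi_1}\int_0^1\frac{d\xi_2}{\xi_2^2}\,
f_1(\xi_1)f_2(\xi_2)\,\cL(\xi_1k_1,k_2/\xi_2,\Delta).
\end{equation}
Two such operations compose by the Mellin convolution $\otimes$ of their kernels. The shift does not affect $W^{\mu\nu}$, so the target polarization needs no rotation.

The key property is that the shift preserves the plane of $k_1$ and $k_2$. It acts as
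\begin{equation}\label{shiftkin}
z_i\to z_i/\xi_i,\qquad \bk\to\bk,\qquad
V^2\to\hat V^2=(\xi_1-z_1)(z_2^{-1}-\xi_2^{-1})Q^2-k_\perp^2 .
\end{equation}
A cut on $k_\perp$ thus commutes with (\ref{shift}), and the double-collinear point can be separated at every order. On a tensor of the form (\ref{Gdef}), the operation reduces to $G\to f_1\otimes f_2\otimes G$, with $f_i$ acting on $z_i$. Also, $\hat V^2$ is linear in $\xi_1$. Integrating $\delta(\hat V^2)$ over $\xi_1$ at fixed $V^2$ covers both kinematical branches found in Ref.~\cite{AI18}.

\subsection{The lowest order RC to the BH cross section}\label{lowest}

For $k_\perp>0$ and $m\to0$ the tensor $\cL_2$ is linear in $\ln m^2$. It is given analytically in Secs.~III and IV and Appendices B and D of Ref.~\cite{AIS14}, and we take it from there. It remains to add the neighborhood of $\bk=0$.

At fixed $\phi$ near $\pi$, the integral over $V^2$ is an integral over $k_x$. We have $\int dk_x\,g_i=a\,O_i(k_y^2+m_i^2)^{-1/2}$, and hence $\int dk_x\,G^{(2)}=a^2O_1O_2I$, where
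\begin{equation}
I=\int_{-\infty}^\infty\frac{dl}{|l-v_1|\,|l-v_2|},\qquad v_1=im_1,\quad v_2=k_y+im_2 .
\end{equation}
The combination $({\rm Im}\,v_1\,{\rm Im}\,v_2)^{1/2}I$ is invariant under real M\"obius maps of the upper half-plane. It therefore depends only on the hyperbolic distance between $v_1$ and $v_2$. That distance is $\chi$ of Eq.~(\ref{G2}) with $k_\perp\to k_y$. Move the two points to $ie^{\pm\chi/2}$. Gauss's integral for the arithmetic-geometric mean then gives
\begin{equation}
\sqrt{m_1m_2}\,I=\frac{\pi}{\agm(e^{\chi/2},e^{-\chi/2})}=\frac{\pi}{\agm(1,\cosh(\chi/2))}.
\end{equation}
The lowest order profile of the peak is
\begin{equation}\label{peak1}
\sigma^{(1)}_{peak}(\phi)=\rho\,\Sigma\,a^2\,O_1O_2\,
\frac{2\pi}{\agm\Big(2\sqrt{m_1m_2},\,\sqrt{\rho^2(\phi-\pi)^2+(m_1+m_2)^2}\Big)} .
\end{equation}
The other terms of this order are smaller by a power of $|\phi-\pi|$ or $m/Q$, up to logarithms. At $\phi=\pi$ the ratio of (\ref{peak1}) to $\sigma_{BH}$ is of order $\alpha Q/m$.

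Next we integrate over a disc $k_\perp<k_0$, with $m\ll k_0\ll Q$. In Eq.~(\ref{G2}), $d^2\bk=2\pi m_1m_2\sinh\chi\,d\chi$, and $\chi$ runs from $|\ln(m_1/m_2)|$ to $\ln(k_0^2/m_1m_2)$. The difference of the squares of these limits is $\ln(k_0^2/m_1^2)\ln(k_0^2/m_2^2)$. Therefore
\begin{equation}\label{disc2}
\int_{k_\perp<k_0}d^2\bk\,G^{(2)}=a^2\prod_{i=1}^2\Big[P_i\ln\frac{k_0^2}{m_i^2}-h_i\Big]
=a^2\prod_{i=1}^2\big[P_iL_0+c_i(z_i)\big],
\end{equation}
where $L_0=\ln(k_0^2/m^2)$ and
\begin{align}
c_1(z)&=-\big[P(z)(2\ln(1-z)+1)\big]_++\epsilon_1(1-z),\nonumber\\
c_2(z)&=-\big[P(z)(2\ln(1-z)+1)\big]_++1-z+2P(z)\ln z .\label{ci}
\end{align}
The plus prescription has no effect here and is introduced for later use.

Let (\ref{window}) hold, and let ${\cal B}$ be a bin of $\phi$ with $\pi$ in its interior. The complete lowest order correction in this bin is
\begin{equation}\label{first}
a^2\lim_{k_0\to0}\Big\{N\int_{\cal B}d\phi\int_0^{V_c^2}dV^2\,\theta(k_\perp-k_0)\,W\!\cdot\!\cL_2
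+\Sigma\prod_{i=1}^2\big[P_iL_0+c_i(z_i)\big]\Big\}.
\end{equation}
The limit is taken after the expansion in $m$. It exists because the derivative of (\ref{disc2}) with respect to $k_0^2$ is $\pi$ times (\ref{tail}).

Equation (\ref{first}) contains the term $a^2L^2P_1P_2\Sigma$. Compare this with the leading log formula of Refs.~\cite{AI12,AI18}. Its $s$-peak integral multiplies the massive one-photon cross section by $aLP_1$. That cross section has its own peak along $k_2$, so the disc receives $a^2LP_1(P_2L_0+c_2)\Sigma$. The $p$-peak integral gives the same with $1\leftrightarrow2$. Their sum contains $2a^2L^2P_1P_2\Sigma$, because each of the two photons is treated once as the additional one. That formula is correct at fixed $\phi\neq\pi$, but it cannot be integrated through the peak.

\subsection{Higher order corrections}\label{higher}

We use collinear factorization \cite{KF,BNB,MN}, applied to the leptonic tensor as in Ref.~\cite{LMQS}. It states that, as a distribution in the momenta and up to powers of $m$,
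\begin{equation}\label{fact}
\cL=(D_1,D_2)\circ\hat\cL(\mu),\qquad
\frac{\partial D_i}{\partial\ln\mu^2}=\big(aP_++a^2P_i^{(1)}+\dots\big)\otimes D_i .
\end{equation}
The tensor $\hat\cL$ is independent of $m$ and begins with the elastic term. The kernels are $P_+=[P(z)]_+$ and the photonic two-loop functions \cite{AS}
\begin{align}
P_1^{(1)}={}&P(z)\big[\ln^2z-2\ln z\ln(1-z)+2\Li(1-z)\big]-\tfrac12(1+z)\ln^2z\nonumber\\
&+2\ln z+3-2z+\gamma_2\,\delta(1-z),\nonumber\\
P_2^{(1)}={}&P(z)\big[2\ln z\ln(1-z)-2\ln^2z-2\Li(1-z)\big]+\tfrac12(1+z)\ln^2z\nonumber\\
&+2z\ln z+2-3z+\gamma_2\,\delta(1-z),
\end{align}
with $\gamma_2=3/8-\pi^2/2+6\zeta_3$. The kernels do not depend on the mass, and helicity is conserved along a massless electron line. They are therefore the same for both spin parts.

Without closed loops the coupling does not run. Then $D_i$ depends on $\mu$ and $m$ only through $\ell=\ln(\mu^2/m^2)$, and $D_i(\ell)=E_i(\ell)\otimes D_i(0)$, where
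\begin{equation}\label{E}
\int_0^1dz\,z^{j-1}E_i(z,\ell)=\exp\Big\{\ell\int_0^1dz\,z^{j-1}\big[aP_++a^2P_i^{(1)}+\dots\big]\Big\}.
\end{equation}
The composition rule for (\ref{shift}) now gives
\begin{equation}\label{evol}
\cL=\big(E_1(\ell),E_2(\ell)\big)\circ\cL^\flat,\qquad
\cL^\flat=\big(D_1(0),D_2(0)\big)\circ\hat\cL(\mu).
\end{equation}
Setting $\ell=0$ identifies $\cL^\flat$. It is the small-mass expansion of $\cL$ itself, with $m^2$ replaced by $\mu^2$ in the logarithms. No subtraction scheme has to be specified.

\emph{Outside the disc.} By (\ref{shiftkin}), the part of $\cL$ with $k_\perp>k_0$ is generated only by the same part of $\cL^\flat$. There the series starts with $a\cL_1$. Choose $\mu^2$ equal to the measured $Q^2$ and keep it fixed in the convolution. Then
\begin{equation}\label{master}
\sigma_{out}(\phi;k_0)=N\int_0^{V_c^2}dV^2\,\theta(k_\perp-k_0)\;
W\!\cdot\!\Big[\big(E_1(L),E_2(L)\big)\circ\big(a\cL_1+a^2\cL_2^\flat\big)\Big].
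\end{equation}
We have dropped $a^3\cL_3^\flat$, the three-loop kernels and higher terms. Relative to $\sigma_{BH}$ they contribute at most $a^nL^{n-2}$. If $\phi\ne\pi$, or if (\ref{window}) fails, the cut is unnecessary and $\sigma_{obs}=\sigma_{out}(\phi;0)$.

In particular, the second order part of the square bracket in (\ref{master}) is
\begin{equation}
a^3\Big[\tfrac12L^2\,{\cal P}\circ{\cal P}\circ\cL_1
+L\big({\cal P}\circ\cL_2^\flat+{\cal P}^{(1)}\circ\cL_1\big)\Big].
\end{equation}
Here ${\cal P}=(P_+,\delta)+(\delta,P_+)$, ${\cal P}^{(1)}=(P_1^{(1)},\delta)+(\delta,P_2^{(1)})$, and $\delta$ stands for $\delta(1-z)$.

\emph{Inside the disc.} Define $\Omega(z_1,z_2)=\int_{k_\perp<k_0}d^2\bk\,G$. To apply (\ref{evol}) we need $\Omega$ at order $a$, including its term at $z_1=z_2=1$.

We start from the standard sum of the vertex correction and soft emission \cite{MT}. Let the photon momentum $K$ be restricted by $2rK<\Lambda$, with a reference vector $r$, and put $\omega_i=2rk_i$. The sum is
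\begin{equation}\label{SV}
\delta_{SV}=2a\Big[(L-1)\ln\frac{\Lambda^2}{\omega_1\omega_2}+\frac32L-2-\frac12\ln^2\frac{\omega_1}{\omega_2}
-\frac{\pi^2}6+\Li\Big(1-\frac{Q^2r^2}{\omega_1\omega_2}\Big)\Big].
\end{equation}
Write $K=y_1k_1+y_2k_2+K_\perp$ and take $k_0/Q\ll y_0\ll1$. At the elastic point $Q^2=\tau$, so $L=L_0+\ell_0$ with $\ell_0=\ln(\tau/k_0^2)$. The choice $r=k_+$, $\Lambda=y_0Q^2$ in (\ref{SV}) covers the triangle $y_1+y_2<y_0$.

Outside the collinear cones the emission density is $2a\,dy_1dy_2/(y_1y_2)$. Completing the triangle to the square $y_{1,2}<y_0$ adds $a\pi^2/3$. Removing the photons with $y_1y_2Q^2>k_0^2$ subtracts $a(\ell_0+2\ln y_0)^2$. The soft and virtual part of $\Omega$ is therefore
\begin{equation}\label{softdisc}
a\big[4(L-1)\ln y_0+3L-4-(\ell_0+2\ln y_0)^2\big].
\end{equation}
By (\ref{g}), harder photons contribute $a(P_iL_0+c_i)$ for $z_i<1-y_0$. Rewriting each of these two terms with plus distributions adds to (\ref{softdisc}) the amount
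\begin{equation}
a\int_0^{1-y_0}\!\!dz\,P(z)\big[L_0-1-2\ln(1-z)\big]
=a\Big[-(L_0-1)\Big(2\ln y_0+\frac32\Big)+2\ln^2y_0-\frac72\Big].
\end{equation}
Both $y_0$ and $m$ cancel in the sum, which equals $-a(\ell_0^2-3\ell_0+8)$. With $\delta_i=\delta(1-z_i)$,
\begin{equation}\label{Om1}
\Omega=\big[1-a(\ell_0^2-3\ell_0+8)\big]\delta_1\delta_2
+a(P_+L_0+c_1)\,\delta_2+a\,\delta_1(P_+L_0+c_2)+O(a^2).
\end{equation}
The shift leaves $\ell_0$ unchanged. Equation (\ref{evol}) with $\mu=k_0$ then gives
\begin{equation}\label{Omega}
\Omega=\big[1-a(\ell_0^2-3\ell_0+8)\big]\prod_{i=1}^2\big[E_i(L_0)\otimes(\delta+a\,c_i)\big](z_i),
\end{equation}
up to terms $a^nL^{k}$ with $k\le n-2$. When (\ref{window}) holds, the cross section in a bin containing $\pi$ is
\begin{equation}\label{bin}
\int_{\cal B}d\phi\,\sigma_{obs}=\Sigma\,\Omega(z_1,z_2)+\int_{\cal B}d\phi\,\sigma_{out}(\phi;k_0),
\end{equation}
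with $z_i$ taken from (\ref{zstar}).

Relative to $\sigma_{BH}$, Eq.~(\ref{bin}) contains all terms $a^nL^{n+1}$ and $a^nL^n$, up to corrections that vanish with $k_0/Q$. For $z_{1,2}<1$ the order $a^2$ term of (\ref{Omega}) is exactly (\ref{disc2}). Hence (\ref{bin}) also contains the complete lowest order result (\ref{first}).

\subsection{Shape of the peak at higher orders}

For $k_\perp\ll Q$ the logarithms of $k_\perp/Q$ must also be summed. We use transverse momentum factorization \cite{CSS} in its form for massive fermions \cite{NKOY,KMS}. It makes three statements about $\tilde G(b)=\int d^2\bk\,e^{-i\bk{\bf b}}G$:

(a) At leading power $\tilde G$ is a hard factor times one function of $(z_i,b,m)$ for each electron.

(b) The derivative $\partial\ln\tilde G/\partial\ln\tau$ does not depend on $z_i$, and without closed loops it does not depend on $m$.

(c) For $mb\ll1$ each electron function is the convolution of $D_i$ at $\mu=b_0/b$ with a coefficient free of large logarithms. Here $b_0=2e^{-\gamma_E}$.

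Terms involving transverse electron spin require T-odd functions. These vanish at order $a$ and lie beyond our accuracy.

Soft photon emission exponentiates and the coupling is fixed. The derivative in (b) is thus its one-loop value plus a constant of order $a^2$. To find the one-loop term we use $\tilde G(b)=\int_0^\infty dk_0\,bJ_1(k_0b)\,\Omega(k_0)$ and
\begin{equation}
\int_0^\infty dy\,J_1(y)\ln^n(y/b_0)=0,\qquad n=1,2 .
\end{equation}
For $mb\ll1$, the one-loop $\tilde G$ is therefore (\ref{Om1}) with $k_0\to b_0/b$. The remaining dependence on $mb$ comes from real emission. The transform of (\ref{g}) is $a[2P_iK_0(m_ib)-h_im_ibK_1(m_ib)]$. Subtracting its small-$b$ form leaves $a\,d_i$, where
\begin{equation}
d_i(z_i,b)=2P_i\Big[K_0(m_ib)+\ln\frac{m_ib}{b_0}\Big]+h_i\big[1-m_ibK_1(m_ib)\big].
\end{equation}
This function vanishes at $z_i=1$ and needs no plus prescription.

Let $\ell_b=\ln(\tau b^2/b_0^2)$. Integrating $\partial\ln\tilde G/\partial\ln\tau=-2a\ell_b+3a$ and using (c), we obtain
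\begin{align}
\tilde G(b)&=(1-8a)\,e^{-a\ell_b^2+3a\ell_b}\,\Phi_1(z_1,b)\,\Phi_2(z_2,b),\label{Gb}\\
\Phi_i&=E_i(\ell_m)\otimes\Big\{\delta+a\big[c_i+d_i-P_+\ln(1+m^2b^2/b_0^2)\big]\Big\},\qquad
\ell_m=\ln\Big(1+\frac{b_0^2}{m^2b^2}\Big).\nonumber
\end{align}
The logarithm $\ell_m$ has the small-$b$ form required by (c) and switches the evolution off at large $b$. The last term in the braces compensates for this choice, so that (\ref{Gb}) is exact at order $a$ for every $mb$. The omitted terms in the braces are of order $a^2$ and have no large logarithms for $mb\lesssim1$. Larger $b$ are cut off by the functions $K_{0,1}$.

Integration over $k_x$ sets $b_x=0$, and the resummed profile is
\begin{equation}\label{peakall}
\sigma_{peak}(\phi)=\frac{\rho\,\Sigma}{\pi}\int_0^\infty db\,\cos\big[\rho(\phi-\pi)b\big]\,\tilde G(b).
\end{equation}
It gives the leading power in $|\phi-\pi|$ and $m/Q$ with relative accuracy $O(a)$, when $aL$ is counted as order one. Its order $a^2$ term is (\ref{peak1}).

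The height can be found in closed form. Put $L_t=\ln(\tau/m^2)$, $\eta=4aL_t$ and $s=(1-\eta)/2$. For $\eta<1$ the integral at $\phi=\pi$ is dominated by $b\sim1/m$. In that region, to relative order $a$, $\Phi_i=2a\,O_iK_0(m_ib)$ and the exponential in (\ref{Gb}) equals $e^{-aL_t^2+3aL_t}(mb/b_0)^{-\eta}$. Formula 6.576.4 of Ref.~\cite{GR} gives
\begin{equation}\label{height}
\sigma_{peak}(\pi)=\rho\,\Sigma\,a^2e^{-aL_t^2+3aL_t}\,\frac{\Gamma^4(s)}{\pi\Gamma(2s)}\,
O_1O_2\left[\frac1{m_1}\Big(\frac{m_1}{me^{\gamma_E}}\Big)^{\eta}\,
{}_2F_1\Big(s,s;2s;1-\frac{m_2^2}{m_1^2}\Big)\right].
\end{equation}
The double logarithm survives because any photon with $k_\perp\gg m$ moves the event off the top of the peak.

\subsection{The second order RC for a tight cut}

Let $V_c^2$ be small compared with $u_0$, $w_0$ and $u_0w_0/Q^2$. The final state then consists of one hard photon $k$ and soft photons of total momentum $K$, with $V^2=2kK$. Two hard photons parallel to each other also have small $V^2$. The amplitude is not singular there, so their contribution vanishes with $V_c^2$.

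For the virtual corrections we use the matching of massive and massless amplitudes \cite{Penin,MM}. Let $F(Q^2,m)$ be the Dirac form factor of the electron. The mass and soft singularities of a photonic amplitude with one electron line are those of $F$. Up to powers of $m$,
\begin{equation}
{\cal M}_{BH}(m)=F(Q^2,m)\,{\cal A},\qquad
{\cal A}=\lim_{d\to4}\frac{{\cal M}_{BH}(0)}{F(Q^2,0)} .
\end{equation}
Write the massless quantities as ${\cal M}_0+a{\cal M}_1+a^2{\cal M}_2$ and $1+aF^{(1)}+a^2F^{(2)}$. The finite coefficients of ${\cal A}$ are
\begin{equation}
{\cal A}_1={\cal M}_1-F^{(1)}{\cal M}_0,\qquad
{\cal A}_2={\cal M}_2-F^{(1)}{\cal A}_1-F^{(2)}{\cal M}_0,
\end{equation}
with $d\to4$ taken at the end. The massless helicity amplitudes are given in Refs.~\cite{GG,BKMZ}, of which we need the Abelian part without fermion loops. The massless form factor is quoted in Ref.~\cite{Penin}. Denote by $\sigma_{\cal A}$ the BH cross section with the replacement
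\begin{equation}
|{\cal M}_0|^2\to|{\cal M}_0|^2+2a\,{\rm Re}\,{\cal M}_0^*{\cal A}_1
+a^2\big(|{\cal A}_1|^2+2\,{\rm Re}\,{\cal M}_0^*{\cal A}_2\big).
\end{equation}
It depends on neither $m$ nor $V_c$. For the massive form factor, Eqs.~(19) and (21) of Ref.~\cite{Penin} state that $2\ln F$ is its one-loop value plus $a^2(2\gamma_2L+C_2)+O(a^3L)$, where
\begin{equation}
C_2=11+\frac{17}4\pi^2-18\zeta_3-\frac{16}{45}\pi^4-4\pi^2\ln2 .
\end{equation}

Soft photons are emitted independently \cite{YFS}. In the Laplace transform $\int dV^2e^{-\nu V^2}d\sigma/dV^2$, they give the exponential of the one-photon integral weighted by $e^{-2\nu kK}$. With a sharp cut $2kK<\Lambda$ that integral is linear in $\ln\Lambda$. The weight is therefore equivalent to $\Lambda=e^{-\gamma_E}/\nu$. Adding the one-loop part of $2\ln F$ produces (\ref{SV}) with $r=k$, $r^2=0$, $\omega_1=w_0$ and $\omega_2=u_0$.

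The transform is proportional to $\nu^{-\beta}$, with $\beta=4a(L-1)$. This power corresponds to the integrated spectrum $V_c^{2\beta}/\Gamma(1+\beta)$. Hence
\begin{equation}\label{tight}
\sigma_{obs}=\sigma_{\cal A}\,\frac{e^{-\gamma_E\beta}}{\Gamma(1+\beta)}
\Big(\frac{V_c^4}{u_0w_0}\Big)^{\beta/2}
\exp\Big\{a\Big[3L-4-\ln^2\frac{u_0}{w_0}\Big]+a^2\big[2\gamma_2L+C_2\big]\Big\}.
\end{equation}
The relative error is $O(a^3L)$, apart from terms that vanish with $V_c^2$ or $m$.

This derivation did not use Eq.~(\ref{master}), so the two can be compared. For small $V^2$, Eq.~(\ref{shiftkin}) gives $\hat V^2=V^2-(1-\xi_1)w_0-(1-\xi_2)u_0$. The Laplace transform of (\ref{master}) then contains the moments (\ref{E}) at the large values $j=\nu w_0$ and $j=\nu u_0$. Their product is
\begin{equation}
\exp\big\{L\big[-2a\ln(\nu^2e^{2\gamma_E}u_0w_0)+3a+2a^2\gamma_2\big]\big\},
\end{equation}
which is exactly the $L$ dependence of the transform of (\ref{tight}). One may add the $L$-independent second order term of (\ref{tight}) to (\ref{master}). The only second order term then missing has no $L$ and vanishes as $V_c^2\to0$.

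\section{Numerical estimates}\label{Num}

The numbers below were obtained by hand from the closed formulas. They refer to the unpolarized cross section. The convolution (\ref{master}) and the quantity $\sigma_{\cal A}$ have not been evaluated numerically.

\subsection{Cross section}

We take the point used in Ref.~\cite{AI12}: beam energy 5.77~GeV, $x=0.4$ and $Q^2=1.8$~GeV$^2$. The interval (\ref{window}) is $1.26<\tau<2.40$~GeV$^2$. At $\tau=Q^2$,
\begin{gather}
z_1=z_2=0.852,\quad R=16.65~{\rm GeV}^2,\quad \rho=0.68~{\rm GeV},\quad V_*^2=0.046~{\rm GeV}^2,\nonumber\\
L=15.7,\quad P_i=11.7,\quad h_i=11.5,\quad m_1=0.076~{\rm MeV},\quad m_2=0.089~{\rm MeV}.
\end{gather}
The core of the peak has the width $(m_1+m_2)/\rho\approx0.24$~mrad. A missing mass cut of a few tenths of GeV$^2$ does not remove it.

For a rough normalization we use the soft limit of (\ref{BBH}), with $u_0=w_0=(3.136+2.991\cos\phi)$~GeV$^2$:
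\begin{equation}
\sigma_{BH}\approx\Sigma\,\frac a\pi\,\frac{z_1RQ^4}{\sqrt{\lambda_Y}\,w_0^2},\qquad
\sigma_{BH}(\pi)\approx0.16\,\Sigma,\qquad\int_0^{2\pi}d\phi\,\sigma_{BH}\approx0.08\,\Sigma .
\end{equation}
The doubly counted term of Sec.~\ref{lowest} is $a^2L^2P_1P_2\Sigma\approx0.046\,\Sigma$. This is more than half of the $\phi$-integrated BH cross section.

For $m_1=m_2$ the operator $O_1O_2$ in (\ref{height}) reduces to the factor
\begin{equation}
P_1P_2-\frac s2(P_1h_2+h_1P_2)+\frac{s^2(s+1)}{2(2s+1)}\,h_1h_2 .
\end{equation}
We approximate both $m_i$ by 0.082~MeV. The lowest order height ($s=1/2$, no exponential) is then $2.9\,\Sigma$, nearly twenty times $\sigma_{BH}(\pi)$. With $\eta=0.073$ and $e^{-aL_t^2+3aL_t}=0.79$, the resummed height is $2.6\,\Sigma$.

\subsection{RC and azimuthal structure}

Reference \cite{AI12} found numerically that RC generates Fourier coefficients absent from the BH cross section. Their behavior at large index is fixed by the strongest singularity in $\phi$. When (\ref{window}) holds, Eq.~(\ref{peakall}) gives, for $1\ll n\lesssim\rho/m_i$,
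\begin{equation}
\int_0^{2\pi}d\phi\,\cos n\phi\;\sigma_{obs}\simeq(-1)^n\,\Sigma\,\tilde G(n/\rho).
\end{equation}
The coefficients of Ref.~\cite{AI12} contain an additional smooth weight, which is to be taken at $\phi=\pi$. At the lowest order and for $n\ll\rho/m_i$, the right-hand side is
\begin{equation}
(-1)^n\,\Sigma\,a^2\prod_{i=1}^2\Big[P_i\ln\frac{b_0^2\rho^2}{n^2m_i^2}-h_i\Big].
\end{equation}
The coefficients alternate in sign and decrease only logarithmically, up to $n\sim10^4$ in the example above. A fit with a few harmonics cannot describe such data. The peak must be subtracted, or removed by a cut $V_c^2<V_*^2$.

\section{Discussion and Conclusion}\label{Disc}

We have obtained the two highest powers of $L$ at every order of the photonic correction to the polarized BH cross section. This holds both away from the double-collinear point and in bins that contain it. The two regions can be separated at all orders because collinear radiation does not change the component of the missing momentum orthogonal to both electrons. For a tight cut the second order correction is complete.

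Vanderhaeghen et al.\ \cite{VDH} calculated the one-loop and soft corrections to photon electroproduction. Bytev, Kuraev and Tomasi-Gustafsson \cite{BKT}, and Refs.~\cite{AI12,AI18}, included hard radiation in the leading approximation. The origin of the large correction at $\phi=\pi$ was recognized in Ref.~\cite{AI12}, where its size was estimated as $\alpha L^2$, and its kinematics was analyzed in Ref.~\cite{AIS14}. We find that $\alpha L^2$ is the order of its integral, while its lowest order height is of order $\alpha Q/m$. The tensor of Ref.~\cite{AIS14} is an essential input to Eq.~(\ref{master}).

Second order Monte Carlo calculations of elastic lepton-proton scattering \cite{BS,McMule} include two-photon emission with massive leptons. They therefore contain the lowest order peak numerically. For the crossed process with a timelike photon, two-loop corrections were given in Ref.~\cite{FL}, and a fixed-order Monte Carlo calculation of the second order correction appeared recently \cite{Fang}. Our results concern the spacelike polarized process, are analytic, and extend to all orders.

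The methods have their own history. Next-to-leading structure functions were applied to annihilation and Bhabha scattering in Refs.~\cite{BNB,AS}. The matching through the form factor follows Penin \cite{Penin}. Liu et al.\ \cite{LMQS} discussed transverse momentum factorization of the leptonic tensor in semi-inclusive scattering. The one-loop functions in (\ref{Gb}) are the Abelian counterparts of known heavy-quark functions \cite{NKOY,KMS,DKL}, and the endpoint term of (\ref{Om1}) is the familiar one of semi-inclusive scattering. What is new here is the BH cross section at this accuracy, Eqs.~(\ref{master}), (\ref{bin}) and (\ref{tight}), and the description of its peak, Eqs.~(\ref{peak1}), (\ref{peakall}) and (\ref{height}).

Some photonic terms remain uncalculated. For a loose cut we do not have the nonlogarithmic second order term. In a bin containing the peak we also lack the second order term linear in $L$. The narrow regions where $\tau$ reaches an end of the interval (\ref{window}) are not covered.

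Other contributions must be added for a comparison with data. These include DVCS, radiation from the proton and two-photon exchange. Unless they are vetoed, final states with an $e^+e^-$ pair also contribute. They peak at $\phi=\pi$ as well and can exceed two-photon emission \cite{IO}. Finally, an analysis that constrains the direction of a detected photon defines a different observable, to which the formulas above do not directly apply.

\end{document}
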